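\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E\,}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eop}{\hfill$\Box$}

\title{\bf Moment estimates of order $p<1$\\ for L\'evy integrals and semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<p<1$ the Burkholder--Davis--Gundy inequalities are false for martingales with jumps. We determine all L\'evy processes, and all random walks, whose stochastic integrals satisfy them. The upper inequality is equivalent to a weak sector condition. The lower one holds if and only if either this condition is satisfied or the large jumps dominate the small ones. For L\'evy processes we then give a two-sided formula for $\E\sup_{t\le 1}|\int_0^tH\,dX|^p$ in terms of the paths of $H$, and we show that no such formula exists otherwise. Every number in $(0,1)$ is the critical exponent of some L\'evy martingale with bounded jumps. The proofs use a predictable centering which restores both inequalities for arbitrary semimartingales.
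\end{abstract}

\bigskip
\noindent{\em 2020 Mathematics Subject Classification: 60G51, 60H05, 60G44, 60E15.}

\section{Introduction and results}

We study the $L^p$-quasi-norm, $0<p<1$, of the maximum $Y^*=\sup_t|Y_t|$ of a process with jumps. For a L\'evy process, upper estimates in small time go back to Millar \cite{MILL}. Luschgy and Pag\`es \cite{LP} extended them to exponents below the Blumenthal--Getoor index, with a centering that depends on this index and on the symmetry of the L\'evy measure. Further upper estimates, which cover L\'evy-type processes and stochastic integrals, can be found in \cite{DS,KU,KS}.

For $p\ge1$ the theory rests on the Burkholder--Davis--Gundy inequalities
\begin{align}
\E (Y^*)^p&\le C\,\E[Y]^{p/2}, \label{up}\\
\E[Y]^{p/2}&\le C\,\E (Y^*)^p, \label{low}
\end{align}
valid for every local martingale starting at $0$. For $p>1$ they lead to two-sided estimates of Poisson integrals in terms of the integrand, known as It\^o isomorphisms (see \cite{DIR}). For $p<1$ both inequalities fail in general \cite{MZ,BG}. They remain true under various sufficient conditions: continuous paths, a Marcinkiewicz--Zygmund regularity condition \cite{BG}, or conditional symmetry (see \cite{HIT,KW}). They also hold up to an additional term when the jumps have a predictable bound \cite{LLP}. Our aim is to find conditions that are necessary and sufficient, and to find the right estimate when the inequalities fail.

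Throughout, $p\in(0,1)$ and
\[
\varphi(x)=x^2\wedge|x|^p .
\]
We begin with an arbitrary real semimartingale $Y$ such that $Y_0=0$. Every process is constant after some deterministic time, and terminal values are written without a time index. Let $Y^c$ be the continuous martingale part of $Y$, $\mu$ its jump measure and $n$ the compensator of $\mu$. We use the notation $W*n_t=\int_0^t\!\int W(s,x)\,n(ds,dx)$ of \cite{JS}. If the jumps are truncated at size $r>0$, the canonical decomposition is
\begin{equation}\label{can}
Y=B(r)+Y^c+x\ind{|x|\le r}*(\mu-n)+x\ind{|x|>r}*\mu ,
\end{equation}
where $B(r)=B(1)+x(\ind{|x|\le r}-\ind{|x|\le1})*n$ is predictable. We assume that $\varphi*n<\infty$ a.s. Otherwise $\E(Y^*)^p$ and $\E[Y]^{p/2}$ are both infinite. Set
\[
A_t(r)=r^{-2}\langle Y^c\rangle_t+\varphi(x/r)*n_t,\qquad
\rho_t=\inf\{r>0: A_t(r)\le1\}.
\]
The centering adapted to $L^p$ is the drift obtained by truncating the jumps at time $s$ at the level $\rho_s$:
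\[
\Gamma=B(1)+x(\ind{|x|\le\rho_s}-\ind{|x|\le1})*n .
\]
This integral converges by Lemma 2.1 below. Finally, with $\rho$ the terminal value, let
\[
N=\rho+\sup_t|B_t(\rho)| .
\]
If $\rho=0$, then $n=0$ and $B(\rho)$ means $B(1)$. Note that $\rho$, $\Gamma$ and $N$ are computed from the characteristics alone.

\begin{Thm}
For every such semimartingale,
\begin{equation}\label{T1a}
\E[Y]^{p/2}\;\asymp\;\E\rho^p\;\asymp\;\E\sup_t|Y_t-\Gamma_t|^p+\E[\Gamma]^{p/2}
\end{equation}
and
\begin{equation}\label{T1b}
\E(Y^*)^p+\E[Y]^{p/2}\;\asymp\;\E N^p ,
\end{equation}
with constants that depend only on $p$. If $Y$ is quasi-left-continuous, then $[\Gamma]=0$.
\end{Thm}

The tools behind Theorem 1 are classical. Splitting the jumps at a level that grows with time is the idea of Davis \cite{DAV}. It appears in \cite{LP} with the level $s^{1/\beta}$, where $\beta$ is the Blumenthal--Getoor index. Measuring a process by its truncated variance, tail and truncated drift follows Pruitt \cite{PRU}. For deterministic integrands see also Rajput and Rosi\'nski \cite{RR}, and for convergence in probability see Kwapie\'n and Woyczy\'nski \cite{KW}.

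The main question is when one of the two terms on the left of (\ref{T1b}) can be dropped. Let $X$ be an $\R^d$-valued L\'evy process, relative to the given filtration, with characteristics $(a,\Sigma,\nu)$ for the truncation at size $1$. Assume $\E|X_1|^p<\infty$. For $\xi\in\R^d$ put
\begin{align*}
u(\xi)&=\xi\cdot\Sigma\xi+\int_{\{|\xi\cdot x|\le1\}}(\xi\cdot x)^2\,d\nu(x),
\qquad j(\xi)=\int_{\{|\xi\cdot x|>1\}}|\xi\cdot x|^p\,d\nu(x),\\
b(\xi)&=\xi\cdot a+\int\xi\cdot x\,(\ind{|\xi\cdot x|\le1}-\ind{|x|\le1})\,d\nu(x),
\qquad h=u+j .
\end{align*}
Consider the conditions
\begin{align}
&\exists\,K<\infty,\quad |b(\xi)|\le K(1+h(\xi))\quad\mbox{for every }\xi\in\R^d, \tag{A}\\
&\exists\,K<\infty,\quad u(\xi)\le K(1+j(\xi))\quad\mbox{for every }\xi\in\R^d. \tag{B}
\end{align}
An {\em integrand} is a bounded predictable $\R^d$-valued process $H$ on $[0,1]$. For $Y=\int_0^\cdot H_s\cdot dX_s$ one has
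\begin{equation}\label{char}
\begin{gathered}
A_t(r)=\int_0^th(H_s/r)\,ds,\qquad B_t(r)=r\int_0^tb(H_s/r)\,ds,\\
|x|^p\ind{|x|>r}*n_t=r^p\int_0^tj(H_s/r)\,ds .
\end{gathered}
\end{equation}
Thus $\rho$ is the Orlicz functional
\[
\|H\|_h=\inf\Big\{r>0:\int_0^1h(H_s/r)\,ds\le1\Big\},
\]
and $N=N(H)$ is an explicit function of the path of $H$.

\begin{Thm}
Let $X$ be a L\'evy process in $\R^d$ with $\E|X_1|^p<\infty$, and write $Y=\int_0^\cdot H_s\cdot dX_s$. All constants below are independent of $H$.

\smallskip\noindent
$(a)$ Inequality {\rm(\ref{up})} holds for all integrands if and only if {\rm(A)} holds. In this case
\begin{equation}\label{ito}
\E\sup_{t\le1}\Big|\int_0^tH_s\cdot dX_s\Big|^p\;\asymp\;\E[Y]^{p/2}\;\asymp\;\E\|H\|_h^p ,
\end{equation}
with constants that depend only on $p$ and $K$.

\smallskip\noindent
$(b)$ The following statements are equivalent.
\begin{itemize}
\item[(i)] At least one of {\rm(A)} and {\rm(B)} holds.
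\item[(ii)] Inequality {\rm(\ref{low})} holds for all integrands.
\item[(iii)] $\E(Y^*)^p\asymp\E N(H)^p$ for all integrands.
\item[(iv)] There is some nonnegative measurable function $F$ of the path of the integrand such that $\E(Y^*)^p\asymp\E F(H)$ for all integrands.
\end{itemize}
\end{Thm}

For each $p$ there are therefore three classes of L\'evy processes. Under (A) the classical estimates hold, whether or not $X$ is a martingale. Under (B) alone, (\ref{up}) fails but the moments are still given by $N(H)$. In the third class both inequalities fail, and no function of the integrand gives a two-sided estimate. For symmetric $X$, (\ref{ito}) can also be obtained by decoupling \cite{HIT,KW}, and the symmetric stable case is treated in \cite{GM,RW}. To our knowledge the classification is new.

Condition (A) can be read from the exponent $\Psi$, defined by $\E e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. Indeed $|\mathrm{Im}\,\Psi+b|\le h$ and $\int_0^1(1-\cos sz)s^{-1-p}ds\asymp\varphi(z)$. Hence (A) is equivalent to
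\[
|\mathrm{Im}\,\Psi(\xi)|\le K'\Big(1+\int_0^1\mathrm{Re}\,\Psi(s\xi)\,\frac{ds}{s^{1+p}}\Big),\qquad \xi\in\R^d .
\]
Since $\mathrm{Re}\,\Psi\le2h$, it follows from the usual sector condition $|\mathrm{Im}\,\Psi|\le K(1+\mathrm{Re}\,\Psi)$.

\begin{Corollary}
$(a)$ Let $X$ be an It\^o semimartingale whose differential characteristics $(a_s,\Sigma_s,\nu_s)$ satisfy {\rm(A)} with one deterministic $K$. Assume $\int_0^1\!\int_{\{|x|>1\}}|x|^p\,d\nu_s\,ds<\infty$ a.s. Then {\rm(\ref{up})} and {\rm(\ref{low})} hold for all integrands. This applies to L\'evy-type processes whose symbol satisfies the sector condition uniformly.

\smallskip\noindent
$(b)$ Let $X$ be a real, non-deterministic L\'evy process as in Theorem 2 which satisfies {\rm(A)}. Define $r_t$ by $t\,h(1/r_t)=1$. If $\delta\le|H|\le1/\delta$ for some $\delta>0$, then
\[
\E\sup_{s\le t}\Big|\int_0^sH\,dX\Big|^p\asymp r_t^{\,p},\qquad 0<t\le1 .
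\]
\end{Corollary}

Part $(b)$ gives the true small time rate for any solution of $dY=f(Y_-)\,dX$, $Y_0=0$, where $f$ is Borel and $|f|$ is bounded away from $0$ and $\infty$.

There is a parallel result in discrete time. Let $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ be i.i.d.\ real random variables with $\E|\varepsilon|^p<\infty$. For $z\in\R$ put
\[
u(z)=\E(z\varepsilon)^2\ind{|z\varepsilon|\le1},\quad
j(z)=\E|z\varepsilon|^p\ind{|z\varepsilon|>1},\quad
b(z)=\E z\varepsilon\ind{|z\varepsilon|\le1},
\]
and again $h=u+j$.

\begin{Thm}
Consider the transforms $Y_k=\sum_{i\le k}H_i\varepsilon_i$ by bounded predictable sequences of arbitrary finite length. Inequality {\rm(\ref{up})} holds for all of them if and only if $|b|\le Kh$ for some $K<\infty$. Inequality {\rm(\ref{low})} holds for all of them if and only if, for some $K<\infty$, either $|b|\le Kh$ on $\R$ or $u\le Kj$ on $\R$.
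\end{Thm}

The condition $|b|\le Kh$ is satisfied if $\varepsilon$ is symmetric, or centered with finite variance. Theorem 3 therefore contains both classical sufficient conditions for i.i.d.\ steps.

Conditions (A) and (B) become weaker as $p$ increases. Our last result shows that the threshold can lie anywhere.

\begin{Thm}
For every $p_*\in(0,1)$ there is a real L\'evy martingale with bounded jumps whose stochastic integrals satisfy both {\rm(\ref{up})} and {\rm(\ref{low})} when $p_*\le p<1$, and neither of them when $0<p<p_*$.
\end{Thm}

The theorems are proved in Section 2. In Section 3 we apply them to the standard families of L\'evy processes.

\section{Proofs}

The letter $C$ stands for constants that depend only on $p$, and $V(Z)$ is the total variation of a process $Z$. We use the subadditivity of $x\mapsto x^p$ and the compensation formula $\E W*\mu=\E W*n$, for predictable $W\ge0$, without further mention. Since
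\begin{equation}\label{scal}
\lambda^p\varphi(x)\le\varphi(\lambda x)\le\lambda^2\varphi(x),\qquad\lambda\ge1,
\end{equation}
we have $\{\rho_t\le r\}=\{A_t(r)\le1\}$ for $r>0$, and $A_t(r)<1$ for $r>\rho_t$. Hence $(\rho_t)$ is nondecreasing, predictable and right-continuous. In particular it is locally bounded.

We also need Lenglart's inequality \cite{LEN,LLP}. Let $U\ge0$ be adapted and c\`adl\`ag. Let $W$ be predictable, nondecreasing and either right- or left-continuous, with $W_0=0$. If $\E U_T\le\E W_T$ for all bounded stopping times $T$, then
\begin{equation}\label{leng}
\E(U^*)^{p/2}\le C\,\E (W^*)^{p/2}.
\end{equation}
(In the left-continuous case, stopping when $W$ exceeds $\lambda$ gives $\P(U^*>\lambda)\le\lambda^{-1}\E(W^*\wedge\lambda)+\P(W^*>\lambda)$, and one integrates in $\lambda$.)

Let $\Delta=\sup_s|\triangle Y_s|$ and $D_s=2\sup_{v<s}|\triangle Y_v|$, and introduce the terminal values
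\[
P=|x|^p\ind{|x|>\rho_s}*n,\qquad Q=|x|^p\ind{|x|>D_s}*n,\qquad \sigma=2\Delta+Q^{1/p}.
\]

\begin{Lemma}
One has $\E\sigma^p\le C\,\E\Delta^p$. Moreover, pathwise,
\begin{align}
&P\le C(\rho\wedge\sigma)^p, \label{L1}\\
&|x|^p\ind{|x|>r}*n\le\sigma^p\qquad\mbox{for }r\ge\sigma, \label{L2}\\
&V(\Gamma-B(r))\le r^{1-p}P\qquad\mbox{for }r\ge\rho. \label{L3}
\end{align}
\end{Lemma}

\noindent{\bf Proof.} A jump with $|\triangle Y_s|>D_s$ is more than twice as large as every earlier jump. Hence $|x|^p\ind{|x|>D_s}*\mu\le\Delta^p/(1-2^{-p})$. This gives $\E Q\le C\,\E\Delta^p$ and the first assertion. Inequality (\ref{L2}) holds because $D_s\le\sigma$ and $Q\le\sigma^p$.

For $k\in\mathbb Z$ let $I_k=\{s:2^k<\rho_s\le2^{k+1}\}$. On $I_k$ we have $A_s(2^{k+1})\le1$. By (\ref{scal}), $|x|^p\le4\cdot2^{kp}\varphi(x/2^{k+1})$ for $|x|>2^k$. So $I_k$ contributes at most $4\cdot2^{kp}$ to $P$. The times with $\rho_s=0$ carry no $n$-mass. Summing over $2^k<\lambda$ yields
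\[
|x|^p\ind{|x|>\rho_s,\ \rho_s\le\lambda}*n\le C\lambda^p\qquad\mbox{for every }\lambda\ge0 .
\]
The choice $\lambda=\rho$ gives $P\le C\rho^p$. If $\rho_s<|x|\le D_s$, then $\rho_s\le2\Delta$. So the choice $\lambda=2\Delta$ gives $P\le Q+C\Delta^p\le C\sigma^p$. This proves (\ref{L1}).

As $|x|\le|x|^p$ for $|x|\le1$, the finiteness of $P$ shows that $\Gamma$ is well defined. Finally $B(r)-\Gamma=x\ind{\rho_s<|x|\le r}*n$ for $r\ge\rho$, which implies (\ref{L3}). \eop

\bigskip\noindent
{\bf Proof of Theorem 1.}
STEP 1: {\em upper bounds by $\E\rho^p$.} By (\ref{can}), $Y=\Gamma+M+J$, where
\[
M=Y^c+x\ind{|x|\le\rho_s}*(\mu-n),\qquad J=x\ind{|x|>\rho_s}*\mu .
\]
We have $\E V(J)^p\le\E P\le C\,\E\rho^p$. Moreover $\triangle\Gamma_s=\int x\ind{|x|\le\rho_s}\,n(\{s\},dx)$, which vanishes if $Y$ is quasi-left-continuous. In all cases
\[
\langle M\rangle+[\Gamma]=\langle Y^c\rangle+x^2\ind{|x|\le\rho_s}*n\le\rho^2 .
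\]
Applying (\ref{leng}) to $U=M^2$ and to $U=[M]$, with $W=\langle M\rangle$, we get
\[
\E(M^*)^p+\E[M]^{p/2}\le C\,\E\rho^p .
\]
Since $[Y]^{1/2}\le[\Gamma]^{1/2}+[M]^{1/2}+V(J)$, the first and third members of (\ref{T1a}) are at most $C\,\E\rho^p$.

\medskip\noindent
STEP 2: $\E\rho^p\le C\,\E[Y]^{p/2}$. The process $U=\langle Y^c\rangle+x^2\ind{|x|\le D_s}*n$ is the compensator of $\langle Y^c\rangle+x^2\ind{|x|\le D_s}*\mu$. The latter is bounded by the left-continuous process $[Y]_{t-}+D_t^2$, which never exceeds $5[Y]$. So $\E U^{p/2}\le C\,\E[Y]^{p/2}$ by (\ref{leng}). From $A(r)\le r^{-2}U+r^{-p}Q$ we obtain
\[
\rho^p\le(2U)^{p/2}+2Q .
\]
It remains to recall that $\E Q\le C\,\E\Delta^p\le C\,\E[Y]^{p/2}$.

\medskip\noindent
STEP 3: $\E\rho^p\le Cm$, {\em where $m$ is the third member of} (\ref{T1a}). All the processes involved commute with stopping, so we may assume that $\rho$ is bounded. As $\Delta\le2(Y-\Gamma)^*+[\Gamma]^{1/2}$, Lemma 2.1 gives $\E P+\E Q+\E\Delta^p\le Cm$. Write $Y-\Gamma=M'+R$ with
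\[
M'=Y^c+x\ind{|x|\le\rho_s\wedge D_s}*(\mu-n),\qquad
R=J+x\ind{D_s<|x|\le\rho_s}*(\mu-n).
\]
The compensator in $R$ has variation at most $\rho^{1-p}Q$. By H\"older's inequality,
\[
\E V(R)^p\le\E P+\E Q+\E(\rho^{1-p}Q)^p\le Cm+C(\E\rho^p)^{1-p}m^p .
\]
Since $|\triangle M'_t|\le2D_t$, (\ref{leng}) applies with $U=[M']$ and $W_t=(\sup_{s<t}|M'_s|+2D_t)^2$. Hence
\[
\E[M']^{p/2}\le C\,\E(M'^*)^p+C\,\E\Delta^p\le Cm+C\,\E V(R)^p .
\]
Now $[Y]^{1/2}\le[\Gamma]^{1/2}+[M']^{1/2}+V(R)$. Together with Step 2 this gives
\[
\E\rho^p\le Cm+C(\E\rho^p)^{1-p}m^p ,
\]
and therefore $\E\rho^p\le Cm$. This completes the proof of (\ref{T1a}).

\medskip\noindent
STEP 4. By (\ref{L1}) and (\ref{L3}), $V(\Gamma-B(\rho))\le C\rho$. So Step 1 yields
\[
\E\sup_t|Y_t-B_t(\rho)|^p\le C\,\E\rho^p .
\]
Combined with $\E\rho^p\asymp\E[Y]^{p/2}$, this gives (\ref{T1b}). \eop

\bigskip\noindent
{\bf Proof of Theorem 2.}
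STEP 1: (A) {\em implies} (\ref{up}). By (\ref{char}),
\begin{equation}\label{VB}
V(B(r))\le Kr(1+A(r))\le2Kr\qquad\mbox{for } r\ge\rho,\ r>0 .
\end{equation}
Hence $V(B(\rho))\le2K\rho$; if $\rho=0$, let $r\to0$. So $N\le(1+2K)\rho$ and Theorem 1 applies.

\medskip\noindent
STEP 2: (\ref{up}) {\em implies} (A). Take $H=\xi\mathbf 1_{[0,t]}$ with $t=1/(1+h(\xi))$. Then $\rho$ and $N$ are deterministic and $\rho\le1$. By Theorem 1 and (\ref{up}), $N$ is bounded by a constant independent of $\xi$. Furthermore,
\[
t\,|b(\xi)|=|B_t(1)|\le|B_t(\rho)|+|x|^p\ind{|x|>\rho}*n\le N+1 .
\]
This is (A).

\medskip\noindent
STEP 3: (B) {\em implies} (\ref{low}). Let $r>\sigma$. By (\ref{char}) and (\ref{L2}), $\int_0^1j(H_s/r)\,ds\le1$. So $A(r)\le2K+1$ by (B). In view of (\ref{scal}) this gives $\rho\le(2K+1)^{1/p}\sigma$. Since $\E\sigma^p\le C\,\E\Delta^p\le C\,\E(Y^*)^p$, the claim follows from (\ref{T1a}).

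\medskip\noindent
STEP 4: (A) {\em implies} (\ref{low}). The bound (\ref{VB}) is not enough, because a drift of order $\rho$ could cancel the fluctuations of $Y$. The idea is to use (A) at a truncation level much larger than $\rho$. This shows that the drift is small compared with $\rho$, unless $\rho$ is controlled by the jumps.

Let $L\ge1$ be an integer, and suppose first that $H$ vanishes outside an interval of length $L^{-2}$. We claim that
\begin{equation}\label{key}
V(\Gamma)\le C(1+K)\big(L^{-1}\rho+L^{2/p}\sigma\big).
\end{equation}
By Step 1, (\ref{L1}) and (\ref{L3}), we always have $V(\Gamma)\le C(1+K)\rho$. This proves (\ref{key}) when $\rho^p\le L^2\sigma^p$. Assume now that $\sigma^p<L^{-2}\rho^p$. Splitting the jumps at $\rho$ and using (\ref{L2}), we find
\[
A(L\rho)\le\frac{\langle Y^c\rangle+x^2\ind{|x|\le\rho}*n}{(L\rho)^2}+\frac{\sigma^p}{(L\rho)^p}\le\frac2{L^2}.
\]
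Since $b(0)=0$, condition (A) gives
\[
V(B(L\rho))\le KL\rho\,\big(L^{-2}+A(L\rho)\big)\le3K\rho/L .
\]
By (\ref{L1}) and (\ref{L3}), $V(\Gamma-B(L\rho))\le C(L\rho)^{1-p}\sigma^p\le C\rho/L$. This proves (\ref{key}).

Both $\Gamma^*$ and $[\Gamma]^{1/2}$ are at most $V(\Gamma)$. So (\ref{T1a}), (\ref{key}) and Lemma 2.1 yield
\[
\E\rho^p\le C(1+K)^p\big(L^{-p}\,\E\rho^p+L^2\,\E(Y^*)^p\big).
\]
By stopping we may assume that $\rho$ is bounded. Choose $L=L(p,K)$ so that $C(1+K)^pL^{-p}\le1/2$. The first term on the right is then absorbed, and (\ref{low}) follows.

For a general integrand, cut $[0,1]$ into $L^2$ equal intervals and write $Y=\sum_iY^i$ accordingly. Then $[Y]^{p/2}\le\sum_i[Y^i]^{p/2}$ and $(Y^i)^*\le2Y^*$, so (\ref{low}) holds again. Steps 1, 2 and 4 prove $(a)$. Steps 3 and 4 prove (i)$\Rightarrow$(ii).

\medskip\noindent
STEP 5: (ii)$\Rightarrow$(i). Assume that both (A) and (B) fail. We use the failure of (B) to accumulate quadratic variation without large jumps, and the failure of (A) to bring the integral back near $0$ at almost no cost.

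Fix an integer $m\ge1$ and $0<\delta<1/(2m)$. As $b$ is odd, there are $\xi,\eta\in\R^d$ such that
\[
1+j(\xi)\le\delta\,h(\xi),\qquad 1+h(\eta)\le\delta\,b(\eta).
\]
Set $t_1=1/h(\xi)$ and $t_2=1/b(\eta)$. Both are at most $\delta$. So $[0,1]$ contains consecutive left-open intervals $I_1,I_1',\dots,I_m,I_m'$, where $I_k$ has length $t_1$ and $I_k'$ has length $t_2$. Put $H=0$ outside these intervals.

On $I_k$ let $H=\pm\xi$. The signs are deterministic and alternate so fast that the integral of $b(H)$ over any initial segment of $I_k$ is at most $1$ in modulus. By (\ref{can}) with $r=1$, the increment process of $Y$ on $I_k$ is $Z^k+J^k$, where $J^k$ collects the jumps of modulus larger than $1$. The process $Z^k$ is the sum of a drift bounded by $1$ and a martingale with jumps bounded by $1$ and predictable variation $t_1u(\xi)\le1$. By the Burkholder--Rosenthal inequality \cite{LLP},
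\[
\E(Z^{k*})^4\le C,\qquad\mbox{while}\qquad\E V(J^k)^p\le t_1j(\xi)\le\delta .
\]

Let $\zeta_k$ be the final value of $Z^k$, and let $\zeta_k'=\zeta_k\ind{|\zeta_k|\le m}$. On $I_k'$ put $H=-\zeta_k'\eta$. Then $H$ is bounded and predictable. The increment process of $\eta\cdot X$ on $I_k'$ is $s\,b(\eta)+W^k_s$, $0\le s\le t_2$. Its drift runs from $0$ to $1$, and by (\ref{can}) and Doob's inequality,
\[
\E(W^{k*})^p\le C(t_2u(\eta))^{p/2}+t_2j(\eta)\le C\delta^{p/2}.
\]
Thus the drift on $I_k'$ removes $\zeta_k'$, and
\[
Y^*\le\max_{k\le m}Z^{k*}+\sum_{k=1}^m\big(|\zeta_k-\zeta_k'|+V(J^k)+m\,W^{k*}\big).
\]
Here $\E\max_k(Z^{k*})^p\le Cm^{p/4}$ and $\E|\zeta_k-\zeta_k'|^p\le m^{p-4}\,\E\zeta_k^4\le C/m$. For $\delta$ small enough we obtain
\[
\E(Y^*)^p\le Cm^{p/4}.
\]
On the other hand, (\ref{scal}) gives $A(r)\ge m\,t_1h(\xi/r)\ge m/r^2$ for $r\ge1$, so that $\rho\ge\sqrt m$. By Theorem 1, $\E[Y]^{p/2}\ge m^{p/2}/C$. Since $m$ is arbitrary, (\ref{low}) fails.

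\medskip\noindent
STEP 6. The implication (ii)$\Rightarrow$(iii) follows from (\ref{T1b}), and (iii)$\Rightarrow$(iv) is clear. Assume (iv). Let $f$ be a deterministic integrand, let $Y$ be its integral, and let $Y'$ be an independent copy of $Y$. The process $Y-Y'$ has independent symmetric increments. Its centering $\Gamma$ vanishes and its function $A$ is twice that of $Y$. By (\ref{T1a}),
\[
\|f\|_h^p\le C\,\E((Y-Y')^*)^p\le2C\,\E(Y^*)^p .
\]
Hence $\|f\|_h^p\le C'F(f)$ for every bounded Borel function $f$, with $C'$ independent of $f$. Apply this to the paths of an arbitrary integrand $H$ and take expectations. By (iv) and (\ref{T1a}) we get (ii). \eop

\bigskip\noindent
{\bf Proof of Corollary 1.1.} For an It\^o semimartingale, (\ref{char}) holds with $h$, $b$ and $j$ computed from $(a_s,\Sigma_s,\nu_s)$. Steps 1 and 4 above use nothing else about $X$, which proves $(a)$. For $(b)$, note that $h(\xi)$ increases with $|\xi|$. So $\delta r_t\le\|H\mathbf 1_{[0,t]}\|_h\le r_t/\delta$, and (\ref{ito}) applies. \eop

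\bigskip\noindent
{\bf Proof of Theorem 3.} Theorem 1 applies to $Y$, and (\ref{char}) holds with sums in place of the integrals in time. The sufficiency of the conditions is proved by Steps 1, 3 and 4 above. The terms produced by the constant $1$ in (A) and (B) are now absent, so (\ref{key}) holds without any restriction on the support of $H$.

Assume (\ref{up}). If $h(z)\ge1$, then $|b(z)|\le1\le h(z)$. If $h(z)=0$, then $b(z)=0$. If $0<h(z)<1$, repeat Step 2 with $t=\lfloor1/h(z)\rfloor\ge1/(2h(z))$. This gives $|b|\le Kh$.

Finally assume that both conditions fail. With $m$ and $\delta$ as in Step 5, choose $\xi$ and $\eta$ such that
\[
j(\xi)<\delta\,u(\xi),\qquad h(\eta)<\delta\,b(\eta).
\]
Then $h(\xi)\le2$. Also $b(\eta)<\delta$, because $b(\eta)^2\le u(\eta)$. Repeat Step 5 with blocks of $t_1=\lceil1/h(\xi)\rceil$ and $t_2=\lfloor1/b(\eta)\rfloor$ steps, changing the sign of $\xi$ at every step. One has
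\[
1\le t_1h(\xi)\le3,\qquad 1-\delta\le t_2b(\eta)\le1 ,
\]
and the martingale part of $Z^k$ has jumps bounded by $2$. The estimates are unchanged up to constants, except for an additional error of at most $m\delta$ in each of the $m$ rounds. So (\ref{low}) fails. \eop

\bigskip\noindent
{\bf Proof of Theorem 4.} Let $\gamma=1/p_*-1$ and $\theta_k=2^{-k}$. Start from $y_1=\lambda_1=1$ and define $x_k$ and $\lambda_{k+1}$ by
\[
x_k=\theta_k^\gamma y_k,\qquad\lambda_{k+1}y_{k+1}^2=\theta_k\lambda_kx_k^2 .
\]
At each stage $y_{k+1}>0$ is chosen so small that
\[
y_{k+1}\le\theta_kx_k,\qquad\lambda_{k+1}x_{k+1}\ge(k+1)\lambda_ky_k .
\]
Then $\lambda_k\ge1$. From one index to the next, $\lambda_ky_k^2$ decreases by a factor at least $2$, while $\lambda_kx_k$ and $\lambda_ky_k^p$ increase by a factor at least $k+1$. Let $X$ be the L\'evy martingale without Brownian component and with L\'evy measure
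\[
\nu=\sum_{k\ge1}\lambda_k(\delta_{y_k}+\delta_{-y_k}+\delta_{x_k}).
\]

We evaluate $b$, $j$ and $u$ at $\xi=1/r$. One has $|b|=r^{-1}\sum_{x_k>r}\lambda_kx_k$. This vanishes for $r\ge x_1$. If $x_k\le r<y_k$ and $k\ge2$, then
\[
|b|\le2\lambda_{k-1}x_{k-1}/x_k\le\lambda_k\le j .
\]
If $y_{k+1}\le r<x_k$, then with $s=x_k/r$,
\[
|b|\asymp\lambda_ks,\qquad j\asymp\lambda_k\theta_k^{-\gamma p}s^p,\qquad u\asymp\lambda_k\theta_ks^2,
\]
and $j\ge1$.

\medskip\noindent
CASE 1: $p\ge p_*$, that is, $\gamma p\ge1-p$. For $s\le1/\theta_k$ we have $s\le\theta_k^{-\gamma p}s^p$. For $s\ge1/\theta_k$ we have $s\le\theta_ks^2$. So (A) holds.

\medskip\noindent
CASE 2: $p<p_*$. Choose $\kappa$ with $\gamma p/(1-p)<\kappa<1$ and take $s=\theta_k^{-\kappa}$. Then $|b|/(1+h)\to\infty$ as $k\to\infty$, so (A) fails. At $r=y_{k+1}$ we have $u\ge\lambda_{k+1}$ and $1\le j\le C\lambda_{k+1}/(k+1)$, so (B) fails too.

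\medskip\noindent
In both cases Theorem 2 gives the assertion. \eop

\section{Examples}

In this section $d=1$ and $Y=\int_0^\cdot H\,dX$. The functions $b$ and $u$ are locally bounded, so (A) and (B) need to be checked only for large $|\xi|$.

\medskip\noindent
$\bullet$ {\em Regularly varying tails.} Let $\Sigma=0$, and let $\bar\nu(r)=\nu([-r,r]^c)$ be regularly varying at zero with index $-\beta$, where $p<\beta<2$. By Karamata's theorem, $u(1/r)\asymp j(1/r)\asymp\bar\nu(r)$ as $r\to0$. So (B) holds, and $\E(Y^*)^p\asymp\E N(H)^p$ whatever the drift. Karamata's theorem also gives (A) if $\beta>1$, or if $\beta<1$ and $a=\int_{\{|x|\le1\}}x\,d\nu$. Condition (A) is trivial if $\nu$ is symmetric and $a=0$. These are the three centerings of \cite[Theorem 2]{LP}. In each of these cases Corollary 1.1 gives the true rate $r_t^{\,p}$, where $t\,\bar\nu(r_t)\asymp1$ as $t\to0$.

\medskip\noindent
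$\bullet$ {\em The $\Gamma$-process} has $\nu(dx)=x^{-1}e^{-x}dx$ on $(0,\infty)$. Here $|b|\le1$, $u\le1/2$ and $h\asymp\varphi$. So (\ref{ito}) holds with the Orlicz function $\varphi$. For the martingale $X_t-t$ one has $|b(\xi)|\sim|\xi|$ as $|\xi|\to\infty$. Its integrals satisfy (\ref{low}) but not (\ref{up}). Thus subtracting the mean destroys the upper inequality.

\medskip\noindent
$\bullet$ {\em Stable processes} of index $\alpha\in(p,2)$ have L\'evy density $C_1x^{-1-\alpha}$ for $x>0$ and $C_2|x|^{-1-\alpha}$ for $x<0$. Both $u$ and $j$ are multiples of $|\xi|^\alpha$, so (B) holds. If $X$ is strictly stable or $\alpha>1$, then (A) holds as well and
\[
\E(Y^*)^p\asymp\E\Big(\int_0^1|H_s|^\alpha ds\Big)^{p/\alpha}.
\]
If $\alpha=1$ and $C_1\ne C_2$, then $b(\xi)=a\xi-(C_1-C_2)\,\xi\log|\xi|$ and (A) fails. With $\|H\|_1=\int_0^1|H_s|\,ds$, Theorem 2$(b)$ gives
\[
\E(Y^*)^p\asymp\E\Big(\|H\|_1+\sup_{t\le1}\Big|\int_0^tH_s\log\frac{\|H\|_1}{|H_s|}\,ds\Big|\Big)^p .
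\]
For $H=\mathbf 1_{[0,t]}$ and $t\to0$ this is the rate $(t\log(1/t))^p$ found in \cite{LP}.

\medskip\noindent
$\bullet$ {\em Tempered stable subordinators} without drift have L\'evy density $c\,x^{-1-\alpha}e^{-\lambda x}$ on $(0,\infty)$, with $0<\alpha<1$ and $\lambda>0$. As $|\xi|\to\infty$ one has $b(\xi)=O(|\xi|^\alpha)$. The function $h(\xi)$ is of order $|\xi|^\alpha$, $|\xi|^\alpha\log|\xi|$ or $|\xi|^p$ according as $p<\alpha$, $p=\alpha$ or $p>\alpha$. So (A) holds. For every integrand with $|H|$ bounded away from $0$, of either sign, we obtain as $t\to0$
\[
\E\sup_{s\le t}|Y_s|^p\asymp
\begin{cases}
t^{p/\alpha}&\mbox{if }p<\alpha,\\
t\log(1/t)&\mbox{if }p=\alpha,\\
t&\mbox{if }\alpha<p<1 .
\end{cases}
\]

\medskip\noindent
$\bullet$ {\em Normal inverse Gaussian, hyperbolic and Meixner processes} have finite variance. Their L\'evy density $g$ satisfies $g(x)\sim cx^{-2}$ and $g(x)-g(-x)=O(1/|x|)$ as $x\to0$. Hence $h(\xi)\asymp\xi^2\wedge|\xi|$ and $b(\xi)=O(|\xi|)$, so (A) holds for every value of the asymmetry parameter. If $|H|$ is bounded away from $0$, then
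\[
\E\sup_{s\le t}|Y_s|^p\asymp t^p,\qquad 0<t\le1 .
\]
In particular, for $p<1$ the logarithmic factor in the bounds of \cite{LP} for the non-symmetric members of these families can be removed.

\end{document}
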